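\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\newcommand{\B}{\mathscr{B}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\LE}{L(\E)}
\newcommand{\go}{G^{(0)}}
\newcommand{\ho}{H^{(0)}}
\newcommand{\lo}{L^{(0)}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lip}[2]{{}_{\B}\langle #1,#2\rangle}
\newcommand{\rip}[2]{\langle #1,#2\rangle_{\CC}}
\allowdisplaybreaks

\begin{document}

\title[Equivalence without disintegration]{The Equivalence Theorem for
Full and Reduced Fell Bundle $C^*$-Algebras without Disintegration}
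\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Sims and Williams: the full and
reduced $C^*$-algebras of equivalent upper semicontinuous Fell bundles
over groupoids are complementary full corners in those of the linking
bundle, and the reduced imprimitivity bimodule is a quotient of the full
one. The proof rests on a formula for the reduced norm in terms of
convolution powers, and on one approximation by sums of squares. It
needs no disintegration theorem, no approximate identity for
convolution, and no earlier equivalence theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to give an elementary proof of the equivalence theorem of
Sims and Williams \cite[Theorem~14]{SW13}, in its original generality.
An equivalence $\E$ between Fell bundles $\B$ and $\CC$ over groupoids
$G$ and $H$ gives rise to a linking bundle $\LE$ over a linking groupoid
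$L$. The theorem identifies the $C^*$-algebras of $\B$ and $\CC$, full
or reduced, with the corners of the corresponding $C^*$-algebra of $\LE$
cut out by two complementary full projections $p_G$ and $p_H$. It also
identifies the reduced imprimitivity bimodule as a quotient of the full
one.

The Morita equivalence of the full algebras is due to Muhly and Williams
\cite[Theorem~6.4]{MW08}, following \cite{MRW87,Ren87} and an outline by
Yamagami. Their proof has two substantial ingredients. Approximate
identities of a special form \cite[Proposition~6.10]{MW08} show that the
inner products are positive and full, and the Disintegration Theorem
\cite[Theorem~4.13]{MW08} shows that the actions are bounded. For
reduced algebras, Morita equivalence was obtained by Kumjian
\cite{Kum98} in the \'etale case and by Moutuou and Tu \cite{MT11} for
continuous bundles. The proof in \cite{SW13}, which is modelled on the
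scalar case \cite{SW12}, uses the Muhly--Williams theorem and both of
its ingredients. It then compares the regular representations over the
units of $H$ with those over the units of $G$ by means of an auxiliary
Hilbert module. Since then, Abadie and Ferraro \cite{AF19} have treated
Fell bundles over groups, and Buss, Holkar and Meyer \cite{BHM26} have
given a new proof of disintegration for Fell bundles. As far as we know,
every existing proof of the general theorem depends on some form of
disintegration.

We replace this machinery with two observations. The first
(Proposition~\ref{prop:reduced}) is that
\[
  \|f\|_r=\lim_{n}\|(f^*f)^n\|_\infty^{1/2n},
\]
where $n$ runs through the powers of $2$. The right-hand side is
unchanged when a section over $G$ is extended by zero to $L$, so the
reduced norms agree. The second (Proposition~\ref{prop:squares}) is
that, for every compactly supported section $F$ of $\LE$,
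\[
  F^*F\quad\text{is a limit of sums}\quad
  \sum_k\eta_k^*\eta_k\quad\text{with }\eta_k=p_G\eta_k.
\]
If $F$ is a scalar $2\times2$ matrix, one obtains $\eta_k$ by putting
the $k$th row of $F$ in the top row and zeros below it. In general a
cutoff function does the same job. This one statement shows both that
$p_G$ is full and that the $C^*(G;\B)$-valued inner product is positive.
Once positivity is known, boundedness of the action follows from the
Cauchy--Schwarz inequality alone.

The devices involved have a history. Iterating the Cauchy--Schwarz
inequality to bound a symmetric operator is classical; see for example
\cite{Lax54}. For groups, formulas for the norm of a convolution
operator in terms of convolution powers go back to Kesten \cite{Kes59}
and to Berg and Christensen \cite{BC74}; see \cite{CDFK25} for discrete
measured groupoids. Using a cutoff function to embed a module in an
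induced module is a standard technique for proper actions; for cutoff
functions on groupoids see \cite[\S6]{Tu99}. The closest relative of
Proposition~\ref{prop:squares} that we know is the partition-of-unity
proof of positivity for \'etale groupoid correspondences by Antunes, Ko
and Meyer \cite[\S7]{AKM22}. The linking bundle is that of
\cite{MT11,SW13}, and the plan of comparing universal norms by inducing
from a corner is that of \cite{SW12,SW13}.

Sections \ref{sec:background} and~\ref{sec:linking} set up the objects
that appear in the theorem. The proof occupies Sections
\ref{sec:reduced} and~\ref{sec:equivalence}.

\section{Background}\label{sec:background}

Our conventions are those of \cite{MW08,SW13}. Groupoids are second
countable, locally compact and Hausdorff, and have Haar systems. Banach
bundles are upper semicontinuous. As in those papers, they have enough
sections: each element of the bundle is a value of some compactly
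supported continuous section \cite[Appendix~A]{MW08}.

Let $G$ be a groupoid with Haar system $\{\lambda^u\}$, and let
$\lambda_u$ be the image of $\lambda^u$ under inversion. Thus $\lambda_u$
has support $G_u=s^{-1}(u)$, and right translation by $t\in G$ carries
$\lambda_{r(t)}$ to $\lambda_{s(t)}$.

A \emph{Fell bundle} over $G$ is a Banach bundle $\B$, with fibres
$B_x$, equipped with a continuous bilinear associative multiplication
$B_x\times B_y\to B_{xy}$ and a continuous conjugate-linear involution
$B_x\to B_{x^{-1}}$ that reverses products. Each fibre over a unit is
required to be a $C^*$-algebra, and each $B_x$ to be a
$B_{r(x)}$--$B_{s(x)}$-imprimitivity bimodule with inner products $ab^*$
and $a^*b$. It follows that $\|ab\|\le\|a\|\,\|b\|$ and that $B_xB_y$
spans a dense subspace of $B_{xy}$ \cite[Lemma~1.2]{MW08}.

The compactly supported continuous sections form a $*$-algebra
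$\Gamma_c(G;\B)$ under
\[
  (fg)(t)=\int f(x)g(x^{-1}t)\,d\lambda^{r(t)}(x)
  \quad\text{and}\quad f^*(t)=f(t^{-1})^*
\]
(see \cite[\S1]{MW08}). We will mostly use convolution in the form
\begin{equation}\label{eq:conv}
  (f^*g)(t)=\int f(x)^*g(xt)\,d\lambda_{r(t)}(x).
\end{equation}
The involution is isometric for the supremum norm $\|\cdot\|_\infty$ and
for the $I$-norm
\[
  \|f\|_I=\sup_{u\in\go}\max\Bigl\{\int\|f(x)\|\,d\lambda^u(x),\
  \int\|f(x)\|\,d\lambda_u(x)\Bigr\},
\]
and estimating under the integral sign gives
\begin{equation}\label{eq:young}
  \|fg\|_I\le\|f\|_I\|g\|_I,\qquad
  \|fg\|_\infty\le\min\bigl\{\|f\|_I\|g\|_\infty,\
  \|f\|_\infty\|g\|_I\bigr\}.
\end{equation}
For compact $K$, the numbers $\lambda^u(K)$ and $\lambda_u(K)$ are
bounded independently of $u$. So uniform convergence with supports in a
fixed compact set implies convergence in the $I$-norm.

The \emph{universal norm} is defined in \cite[\S1]{MW08} as the supremum
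over all $I$-norm decreasing representations. In other words, it is the
largest $C^*$-seminorm on $\Gamma_c(G;\B)$ dominated by $\|\cdot\|_I$.
The completion is $C^*(G;\B)$.

We need three textbook facts about Hilbert modules. Let $D_0$ be a dense
$*$-subalgebra of a $C^*$-algebra $D$. A \emph{pre-inner product module}
over $D_0$ is a right $D_0$-module with a $D_0$-valued sesquilinear
form, $D_0$-linear in the second variable, such that
$\ip\xi\eta^*=\ip\eta\xi$ and $\ip\xi\xi\ge0$ in $D$. Put
$\|\xi\|=\|\ip\xi\xi\|^{1/2}$. Then the Cauchy--Schwarz inequality
$\|\ip\xi\eta\|\le\|\xi\|\,\|\eta\|$ holds, the Hausdorff completion is a
Hilbert $D$-module, and every Gram matrix
$(\ip{\xi_i}{\xi_j})_{i,j=1}^N$ is positive in $M_N(D)$
\cite[Lemmas 2.5, 2.16 and~2.65]{RW98}.

\section{Linking bundles}\label{sec:linking}

Let $G$ and $H$ be groupoids with Haar systems $\lambda$ and $\beta$,
and let $Z$ be a $G$--$H$ equivalence \cite[Definition~2.1]{MRW87}. So
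$Z$ is a locally compact Hausdorff space with commuting free and proper
actions of $G$ on the left and $H$ on the right, whose open anchor maps
$r$ and $s$ induce homeomorphisms $Z/H\cong\go$ and
$G\backslash Z\cong\ho$. Let $Z^{\op}=\{\bar z:z\in Z\}$ be a copy of
$Z$. The \emph{linking groupoid} is the topological disjoint union
\[
  L=G\sqcup Z\sqcup Z^{\op}\sqcup H,\qquad \lo=\go\sqcup\ho.
\]
Its operations extend those of $G$ and $H$ and their actions on $Z$,
with $z^{-1}=\bar z$. In particular, $y\bar z\in G$ and $\bar yz\in H$
are determined by $(y\bar z)\cdot z=y$ and $y\cdot(\bar yz)=z$. For
$u\in\go$, choose $z\in Z$ with $r(z)=u$, and let $\kappa^u$ be the sum
of $\lambda^u$ and the image of $\beta^{s(z)}$ under
$h\mapsto z\cdot h$. Define $\kappa^u$ symmetrically for $u\in\ho$. Then
$L$ is a locally compact Hausdorff groupoid with Haar system $\kappa$
\cite[\S2]{SW12}. The following features are visible from the
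construction.
\begin{enumerate}
\item The set $\go$ is clopen in $\lo$, and
$G=r^{-1}(\go)\cap s^{-1}(\go)$.
\item For $u\in\go$, the restriction of $\kappa^u$ to $G$ is
$\lambda^u$.
\item Every unit of $L$ is the range of some element of $s^{-1}(\go)$.
\end{enumerate}
They also hold for $H$ and $\beta$. Section~\ref{sec:equivalence} uses
nothing else about $L$, so whatever is proved there for $G$ holds for
$H$.

Now let $\B$ and $\CC$ be Fell bundles over $G$ and $H$. A
\emph{$\B$--$\CC$ equivalence} \cite[Definition~6.1]{MW08} is a Banach
bundle $\E$ over $Z$ with the following structure. There are commuting
continuous actions of $\B$ on the left and $\CC$ on the right, covering
the actions on $Z$. There are continuous sesquilinear pairings that send
$e\in E_y$ and $f\in E_z$ to $\lip ef\in B_{y\bar z}$ when $s(y)=s(z)$,
and to $\rip ef\in C_{\bar yz}$ when $r(y)=r(z)$. These satisfy
\begin{gather*}
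  \lip ef^*=\lip fe,\qquad \rip ef^*=\rip fe,\\
  b\,\lip ef=\lip{be}f,\qquad \rip ef\,c=\rip e{fc},\qquad
  \lip ef\,g=e\,\rip fg,
\end{gather*}
and they make each $E_z$ a $B_{r(z)}$--$C_{s(z)}$-imprimitivity
bimodule.

Let $\E^{\op}=\{\bar e:e\in\E\}$ be the conjugate Banach bundle over
$Z^{\op}$. The \emph{linking bundle} is
$\LE=\B\sqcup\E\sqcup\E^{\op}\sqcup\CC$, with the given operations
extended by $e^*=\bar e$, $\bar e^*=e$ and
\[
  e\bar f=\lip ef,\qquad \bar ef=\rip ef,\qquad
  \bar eb=\overline{b^*e},\qquad c\bar e=\overline{ec^*}.
\]
The statement of the theorem presupposes the next lemma, which appears
in \cite{MT11,SW13}. We include the verification.

\begin{lemma}\label{lem:linking}
$\LE$ is a Fell bundle over $L$.
\end{lemma}

\begin{proof}
The fibre over $\bar z$ is the dual of the imprimitivity bimodule $E_z$,
and every axiom except associativity is immediate from the definitions.
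There are sixteen kinds of composable triple. For the eight kinds
\[
  bb'b'',\quad cc'c'',\quad bb'e,\quad bec,\quad ecc',\quad
  be\bar f,\quad \bar efc,\quad e\bar fg,
\]
associativity is a hypothesis, and taking adjoints of the last six gives
six more. This leaves $ec\bar f$ and $\bar ebf$. Let
$d=(ec)\bar f-e(c\bar f)$, say $d\in B_x$, and choose $z\in Z$ with
$r(z)=s(x)$. For $g\in E_z$, the known cases give
\[
  ((ec)\bar f)g=(ec)(\bar fg)=e(c(\bar fg))=e((c\bar f)g)=(e(c\bar f))g.
\]
Hence $d(g\bar h)=(dg)\bar h=0$ for all $g,h\in E_z$. The elements
$g\bar h$ span a dense subspace of $B_{s(x)}$, so $d=0$. The case
$\bar ebf$ is symmetric.
\end{proof}

\section{The reduced norm}\label{sec:reduced}

We begin with the estimate that will bound all of our operators. From
now on, the exponent $n$ runs through the powers of $2$.

\begin{lemma}\label{lem:powers}
Suppose that a $*$-algebra $R$ acts by linear maps on a pre-inner
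product module, with $\ip{f\xi}\eta=\ip\xi{f^*\eta}$ for all $f\in R$
and all $\xi,\eta$. If $\|\xi\|\le1$, then
\[
  \|f\xi\|^{2n}\le\bigl\|\ip\xi{(f^*f)^n\xi}\bigr\|
  \qquad\text{for }n=1,2,4,\dots.
\]
\end{lemma}

\begin{proof}
For $n=1$ we have equality. With $h=f^*f$, the Cauchy--Schwarz
inequality gives
$\|\ip\xi{h^n\xi}\|^2\le\|h^n\xi\|^2=\|\ip\xi{h^{2n}\xi}\|$, which is
the inductive step.
\end{proof}

Let $\B$ be any Fell bundle over a groupoid $G$, and let $A$ be the
$C^*$-algebra $\Gamma_0(\go;\B)$. Then $\Gamma_c(G;\B)$ is a pre-inner
product $A$-module under $(\xi a)(x)=\xi(x)a(s(x))$ and
\begin{equation}\label{eq:ipA}
  \ip\xi\eta_A(u)=(\xi^*\eta)(u)=\int\xi(x)^*\eta(x)\,d\lambda_u(x).
\end{equation}
The associated seminorm $\|\cdot\|_2$ is a norm, because $\lambda_u$ has
support $G_u$. The \emph{reduced norm} is the operator norm of left
convolution:
\[
  \|f\|_r=\sup\{\|f\xi\|_2:\xi\in\Gamma_c(G;\B),\ \|\xi\|_2\le1\}.
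\]

\begin{prop}\label{prop:reduced}
For every $f\in\Gamma_c(G;\B)$,
\[
  \|f\|_r=\lim_n\|(f^*f)^n\|_\infty^{1/2n}\le\|f\|_I.
\]
\end{prop}

\begin{proof}
Put $h=f^*f$. If $\|\xi\|_2\le1$, then Lemma~\ref{lem:powers}
and~\eqref{eq:young} give
\[
  \|f\xi\|_2^{2n}\le\|\xi^*h^n\xi\|_\infty
  \le\|\xi\|_I^2\,\|h^n\|_\infty,
  \qquad \|h^n\|_\infty\le\|f\|_I^{2n-1}\|f\|_\infty.
\]
Taking roots, we get
$\|f\|_r\le\liminf_n\|h^n\|_\infty^{1/2n}\le\|f\|_I$. In particular, left
convolution extends to a $*$-homomorphism $V$ from $\Gamma_c(G;\B)$ to
the adjointable operators on the $\|\cdot\|_2$-completion, and
$\|f\|_r=\|V(f)\|$.

For the opposite inequality we claim that
\begin{equation}\label{eq:cs}
  \|\xi^*\eta\|_\infty\le\|\xi\|_2\|\eta\|_2
  \qquad\text{for }\xi,\eta\in\Gamma_c(G;\B).
\end{equation}
Fix $t\in G$, and put $u=s(t)$ and $b=(\xi^*\eta)(t)$. The integral
in~\eqref{eq:ipA} defines a $B_u$-valued inner product
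$\ip\cdot\cdot_u$ on $\Gamma_c(G_u;\B)$. Define
$\zeta\in\Gamma_c(G_u;\B)$ by $\zeta(w)=\xi(wt^{-1})b$. Substituting
$w=xt$ and using~\eqref{eq:conv}, we find
\[
  \ip\zeta{\eta|_{G_u}}_u=b^*b\qquad\text{and}\qquad
  \ip\zeta\zeta_u=b^*\,\ip\xi\xi_A(r(t))\,b.
\]
So $\|b\|^2\le\|b\|\,\|\xi\|_2\|\eta\|_2$ by the Cauchy--Schwarz
inequality, and \eqref{eq:cs} follows.

Applying \eqref{eq:cs} with $\xi=f$ and $\eta=(ff^*)^{n-1}f$ gives
$\|h^n\|_\infty\le\|f\|_2^2\,\|f\|_r^{2n-2}$. Hence
$\limsup_n\|h^n\|_\infty^{1/2n}\le\|f\|_r$.
\end{proof}

If $\|f\|_r=0$, then $ff^*=0$, so $\|f^*\|_2=0$ and $f=0$. Thus
$\|\cdot\|_r$ is a $C^*$-norm dominated by the $I$-norm, and the
completion $C^*_r(G;\B)$ is canonically a quotient of $C^*(G;\B)$.

\begin{remark}
In \cite{SW13} the reduced norm is introduced as
$\sup_\pi\|(\Ind\pi)(f)\|$, where $\pi$ runs through the representations
of $A$ and $(\Ind\pi)(f)=V(f)\otimes_\pi1$. This is the same number.
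Indeed, $T\mapsto T\otimes_\pi1$ is a homomorphism of $C^*$-algebras, so
it is contractive. Since
$\|T\xi\otimes v\|^2=(\pi(\ip{T\xi}{T\xi}_A)v\mid v)$, it is injective,
and hence isometric, when $\pi$ is faithful.
\end{remark}

\section{The equivalence theorem}\label{sec:equivalence}

We return to the setting of Section~\ref{sec:linking}, and write
$\Gamma=\Gamma_c(L;\LE)$. Let $\chi$ be the characteristic function of
$\go$ in $\lo$. For $F\in\Gamma$, define $p_GF,Fp_G\in\Gamma$ by
\[
  (p_GF)(x)=\chi(r(x))F(x)\qquad\text{and}\qquad
  (Fp_G)(x)=\chi(s(x))F(x).
\]
Define $p_H$ in the same way using $1-\chi$. By~\eqref{eq:conv},
\[
  (p_GF)^*F'=F^*(p_GF')\qquad\text{and}\qquad
  F^*F=(p_GF)^*(p_GF)+(p_HF)^*(p_HF).
\]
The second identity shows that $F\mapsto p_GF$ is contractive for every
$C^*$-norm, and the first that its extension is self-adjoint. Since also
$Fp_G=(p_GF^*)^*$, the formulas above define complementary multiplier
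projections $p_G$ and $p_H$ of both $C^*(L;\LE)$ and $C^*_r(L;\LE)$.

\begin{thm}[{Sims--Williams \cite[Theorem~14]{SW13}}]\label{thm:main}
Let $\E$ be an equivalence between Fell bundles $\B$ over $G$ and $\CC$
over $H$. If $F\in\Gamma$ vanishes off $G$ and $f=F|_G$, then
\[
  \|F\|_{C^*(L;\LE)}=\|f\|_{C^*(G;\B)}\qquad\text{and}\qquad
  \|F\|_{C^*_r(L;\LE)}=\|f\|_{C^*_r(G;\B)},
\]
and similarly for $H$. The projections $p_G$ and $p_H$ are full in both
completions,
\[
  \X=p_G\,C^*(L;\LE)\,p_H
\]
is a $C^*(G;\B)$--$C^*(H;\CC)$-imprimitivity bimodule, and
\[
  \X_r=p_G\,C^*_r(L;\LE)\,p_H
\]
is a $C^*_r(G;\B)$--$C^*_r(H;\CC)$-imprimitivity bimodule. Let $I_G$ and
$I_H$ be the kernels of $C^*(G;\B)\to C^*_r(G;\B)$ and
$C^*(H;\CC)\to C^*_r(H;\CC)$. Then $I_G\cdot\X=\X\cdot I_H$ (closed
spans), and $\X_r$ is the quotient module $\X/(\X\cdot I_H)$.
\end{thm}

The proof needs one more preliminary result.

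\begin{prop}\label{prop:squares}
For each $F\in\Gamma$, the section $F^*F$ is a limit in the $I$-norm of
finite sums $\sum_k\eta_k^*\eta_k$ with $\eta_k\in p_G\Gamma$.
\end{prop}

\begin{proof}
Let $S$ be the space of compactly supported continuous maps
$\Psi:L^{(2)}\to\LE$ such that $\Psi(y,x)\in\LE_{yx}$. For $\Psi\in S$
and $t\in L$, put
\[
  Q(\Psi)(t)=\iint\Psi(y,x)^*\Psi(y,xt)\,
  d\kappa_{r(x)}(y)\,d\kappa_{r(t)}(x).
\]
After the substitution $w=yx$, this is the integral of a compactly
supported continuous function from $L_{r(t)}\times L_{r(t)}$ to the
Banach space $\LE_t$, so it is well defined and Fubini's theorem
applies. For $\varphi,\psi\in\Gamma$, define $\varphi\otimes\psi\in S$ by
$(\varphi\otimes\psi)(y,x)=\varphi(y)\psi(x)$, and let $S_0$ be the span
of these elements. We will write $F^*F=Q(\Phi)$, evaluate $Q$ on $S_0$,
and approximate $\Phi$ from $S_0$.

\smallskip\noindent\emph{Step 1: $F^*F$ is a value of $Q$.}
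For $\omega\in C_c(L)$, the function
$\kappa(\omega):u\mapsto\int\omega\,d\kappa^u$ is continuous on $\lo$.
By properties (a) and~(c) of $L$, for each unit $u$ there is a
nonnegative $\omega\in C_c(L)$, supported in $s^{-1}(\go)$, with
$\kappa(\omega)(u)>1$. Adding finitely many of these, we obtain such an
$\omega$ with $\kappa(\omega)\ge1$ on the compact set $r(\supp F)$. Then
\[
  c=\Bigl(\frac{\omega}{\max\{1,\kappa(\omega)\circ r\}}\Bigr)^{1/2}
  \in C_c(L)
\]
is supported in $s^{-1}(\go)$, and $\kappa(c^2)=1$ on $r(\supp F)$.
Define
\[
  \Phi(y,x)=c(y)F(yx).
\]
This vanishes unless $y\in\supp c$ and $x\in(\supp c)^{-1}\supp F$, so
$\Phi\in S$. Substituting $w=yx$ and changing the order of integration
gives
\[
  Q(\Phi)(t)=\int\Bigl(\int c(wx^{-1})^2\,d\kappa_{s(w)}(x)\Bigr)
  F(w)^*F(wt)\,d\kappa_{r(t)}(w).
\]
By left invariance, the inner integral is
$\int c(wx)^2\,d\kappa^{s(w)}(x)=\kappa(c^2)(r(w))$, which is $1$
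whenever $F(w)\ne0$. So $Q(\Phi)=F^*F$ by~\eqref{eq:conv}.

\smallskip\noindent\emph{Step 2: if
$\Psi=\sum_{i=1}^N\varphi_i\otimes\psi_i$ with $\psi_i\in p_G\Gamma$,
then $Q(\Psi)=\sum_{k=1}^N\eta_k^*\eta_k$ with $\eta_k\in p_G\Gamma$.}
Let $A=\Gamma_0(\lo;\LE)$, and give $\Gamma$ the inner
product~\eqref{eq:ipA}. Integrating over $y$, we get
\[
  Q(\Psi)(t)=\sum_{i,j}\int\psi_i(x)^*\,
  \ip{\varphi_i}{\varphi_j}_A(r(x))\,\psi_j(xt)\,d\kappa_{r(t)}(x).
\]
The Gram matrix of the $\varphi_i$ is positive in $M_N(A)$, so there are
$a_{kj}\in A$ with
$\ip{\varphi_i}{\varphi_j}_A=\sum_ka_{ki}^*a_{kj}$. Define
$\eta_k\in p_G\Gamma$ by $\eta_k(x)=\sum_ja_{kj}(r(x))\psi_j(x)$. Since
$r(xt)=r(x)$,
\[
  Q(\Psi)(t)=\sum_k\int\eta_k(x)^*\eta_k(xt)\,d\kappa_{r(t)}(x)
  =\sum_k(\eta_k^*\eta_k)(t).
\]

\smallskip\noindent\emph{Step 3: approximation.}
Let $\varepsilon>0$. Since $\LE_y\LE_x$ spans a dense subspace of
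$\LE_{yx}$, at any given point of $L^{(2)}$ some element of $S_0$ is at
distance less than $\varepsilon$ from $\Phi$. By upper semicontinuity,
this persists on a neighbourhood of the point. Cover $\supp\Phi$ by
finitely many such neighbourhoods $W_i$, with corresponding elements
$\Theta_i\in S_0$. Choose nonnegative $\rho_i\in C_c(L^{(2)})$,
supported in $W_i$, whose sum is at most $1$ everywhere and equals $1$
on $\supp\Phi$. Then
$\|\Phi-\sum_i\rho_i\Theta_i\|_\infty\le\varepsilon$. By the
Stone--Weierstrass theorem, each $\rho_i$ is a uniform limit of sums of
functions $(y,x)\mapsto\alpha(y)\alpha'(x)$ with
$\alpha,\alpha'\in C_c(L)$, and multiplication by such a function
preserves $S_0$. Hence there are $\Psi_m\in S_0$ converging uniformly to
$\Phi$.

Choose $\theta\in C_c(L)$ with $\theta(y)\theta(x)=1$ for all
$(y,x)\in\supp\Phi$, and let $K=\supp\theta$. Multiplication by
$\theta(y)\theta(x)\chi(r(x))$ fixes $\Phi$, because $c(y)\ne0$ forces
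$r(x)=s(y)\in\go$. After multiplying the $\Psi_m$ by this function, we
may assume that they have the form treated in Step~2 and are supported,
like $\Phi$, in $K\times K$. Then $Q(\Psi_m)$ and $Q(\Phi)$ vanish off
the compact set $K^{-1}K$, and
\[
  \|Q(\Psi_m)-Q(\Phi)\|_\infty\le\bigl(\sup_u\kappa_u(K)\bigr)^2
  \bigl(\|\Psi_m\|_\infty+\|\Phi\|_\infty\bigr)\|\Psi_m-\Phi\|_\infty.
\]
So $Q(\Psi_m)\to Q(\Phi)=F^*F$ in the $I$-norm, and Step~2 completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By properties (a) and~(b) of $L$, extension by zero is a $*$-isomorphism
of $\Gamma_c(G;\B)$ onto $p_G\Gamma p_G$ that preserves
$\|\cdot\|_\infty$ and $\|\cdot\|_I$. We use it to identify these two
algebras. The reduced norms then agree by
Proposition~\ref{prop:reduced}, applied to $\B$ and to $\LE$.

Write $\|\cdot\|_G$ and $\|\cdot\|_L$ for the two universal norms. The
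restriction of $\|\cdot\|_L$ to $\Gamma_c(G;\B)$ is a $C^*$-norm
dominated by the $I$-norm, so $\|f\|_L\le\|f\|_G$. For the converse,
regard $\Gamma p_G$ as a right $\Gamma_c(G;\B)$-module with the form
$\ip\xi\eta=\xi^*\eta$. Apply Proposition~\ref{prop:squares} to
$\xi\in\Gamma p_G$ and multiply by $p_G$ on both sides. This exhibits
$\xi^*\xi$ as an $I$-norm limit of sums
$\sum_k(\eta_kp_G)^*(\eta_kp_G)$ with $\eta_kp_G\in\Gamma_c(G;\B)$. Hence
$\ip\xi\xi\ge0$ in $C^*(G;\B)$, and $\Gamma p_G$ completes to a Hilbert
$C^*(G;\B)$-module $\Y$.

If $T\in\Gamma$ and $\xi\in\Gamma p_G$ with $\|\xi\|_\Y\le1$, then
Lemma~\ref{lem:powers} and~\eqref{eq:young} give
\[
  \|T\xi\|_\Y^{2n}\le\|\xi^*(T^*T)^n\xi\|_G
  \le\|\xi^*(T^*T)^n\xi\|_I\le\|\xi\|_I^2\,\|T\|_I^{2n}.
\]
Taking roots and letting $n\to\infty$, we get $\|T\xi\|_\Y\le\|T\|_I$.
So left convolution defines an $I$-norm decreasing $*$-homomorphism
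$M:\Gamma\to\mathcal L(\Y)$, and therefore $\|M(T)\|\le\|T\|_L$. On
$\Gamma_c(G;\B)\subseteq\Gamma p_G$ the norm of $\Y$ is $\|\cdot\|_G$.
Thus for $f\in\Gamma_c(G;\B)$,
\[
  \|f\|_G^2=\|ff^*\|_G=\|M(f)f^*\|_\Y\le\|f\|_L\,\|f\|_G,
\]
and the universal norms agree. The same arguments apply to $H$.

Now let $D$ be either $C^*(L;\LE)$ or $C^*_r(L;\LE)$. The corners
$p_GDp_G$ and $p_HDp_H$ are the closures of $p_G\Gamma p_G$ and
$p_H\Gamma p_H$. By what we have just proved, they are the full
(respectively, reduced) $C^*$-algebras of $\B$ and $\CC$. Since the norm
of $D$ is dominated by the $I$-norm, Proposition~\ref{prop:squares}
shows that the ideal $J=\overline{\operatorname{span}}\,Dp_GD$ contains
$T^*T$ for every $T\in\Gamma$. By the $C^*$-identity in $D/J$, it
contains $T$. So $J=D$; that is, $p_G$ is full, and likewise so is
$p_H$. Consequently the inner products $xy^*$ and $x^*y$ on $p_GDp_H$
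span dense subspaces of $p_GDp_G$ and $p_HDp_H$. The other axioms for an
imprimitivity bimodule are inherited from $D$. This proves the
assertions that $\X$ and $\X_r$ are imprimitivity bimodules.

Finally, let $\Lambda:C^*(L;\LE)\to C^*_r(L;\LE)$ be the canonical
surjection. It is the identity on $\Gamma$, so it commutes with
multiplication by $p_G$ and $p_H$. Hence it maps $\X$ onto $\X_r$, and
restricts on the diagonal corners to the canonical surjections, with
kernels $I_G$ and $I_H$. In particular $\Lambda$ vanishes on
$\X\cdot I_H$. Conversely, if $x\in\X$ and $\Lambda(x)=0$, then
$x^*x\in I_H$, and so
\[
  x=\lim_{m\to\infty}x(x^*x)^{1/m}\in\X\cdot I_H.
\]
Thus $\ker(\Lambda|_\X)=\X\cdot I_H$. The same argument with $xx^*$
shows that $\ker(\Lambda|_\X)=I_G\cdot\X$. Because $\Lambda$ is a
$*$-homomorphism, the induced bijection $\X/(\X\cdot I_H)\to\X_r$
preserves both actions and both inner products. It is therefore an
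isomorphism of imprimitivity bimodules.
\end{proof}

\begin{remark}
The module $\X$ is a completion of $p_G\Gamma p_H=\Gamma_c(Z;\E)$.
Writing out convolution with respect to $\kappa$ gives the actions and
inner products of \cite[Theorem~6.4]{MW08}. So the Muhly--Williams
equivalence theorem, which is an input in \cite{SW13}, is a consequence
of the argument above. Taking trivial line bundles, we also recover the
equivalence theorem for groupoid $C^*$-algebras
\cite[Theorem~2.8]{MRW87} and its reduced version \cite{SW12}.
\end{remark}

\end{document}
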